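\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremAp}{Theorem A'}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremBp}{Theorem B'}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\T}{\mathrm{T}}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pe}{\mathfrak{p}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\inter}{\operatorname{int}}

\title{\bf Unbounded periodic disks of generic surface diffeomorphisms:
short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
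\maketitle

\begin{abstract}
Addas-Zanata and Koropecki proved two theorems about periodic open disks whose
lifts to the universal covering are unbounded. Such disks appear when the
rotation set grows along a generic family of surface diffeomorphisms, and for
a generic diffeomorphism the maximal ones with rational prime ends rotation
number are basins. We give short proofs of both theorems, in every genus and
regularity in which they were stated. The first is reduced to Brouwer's lemma
at a single bifurcation parameter. The second follows from a connecting
theorem for forward orbits of open sets, which we prove directly by a local
perturbation and an intersection number.
\end{abstract}

\section{Introduction}

Let $S$ be a closed orientable surface, $\pi\colon\tilde S\to S$ its universal
covering, and $\diff_0^r(S)$ the space of $C^r$ diffeomorphisms isotopic to
the identity. An open topological disk $D\subset S$ is \emph{homotopically
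unbounded} if the components of $\pi^{-1}(D)$ have infinite diameter. An
area-preserving torus map whose rotation set has interior has no periodic disk
of this kind \cite{KT,A}. Addas-Zanata and Koropecki \cite{AK} discovered that
in the dissipative setting these disks accompany the growth of the rotation
set, and they described the dynamics inside them. The purpose of this paper is
to give simpler proofs of their results.

A hyperbolic periodic saddle $z$ has a \emph{full mesh} if it has a stable
branch $\alpha^s$ and an unstable branch $\alpha^u$ such that each lift of
$\alpha^u$ crosses each lift of $\alpha^s$. Here a \emph{crossing} is a
topologically transverse intersection. The saddle is \emph{contractible} if it
lifts to a periodic point of a lift of $f$ that commutes with the deck
transformations. As in \cite{AK}, $\FM_0^r(S)$ is the set of maps in
$\diff_0^r(S)$ that have a contractible saddle with a full mesh. The first
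result concerns families.

\begin{theoremA}
Let $r\geq2$, and let $(f_t)_{t\in I}$ be a $C^r$-generic family in
$\diff_0^r(\T^2)$, lifted to a family $(\tilde f_t)$ all of whose rotation
sets have nonempty interior. Let $t_0<t_1$, and let $\rho\in\mathbb Q^2$ belong
to the interior of $\rho(\tilde f_{t_1})$ but not to $\rho(\tilde f_{t_0})$.
Then, for all $t$ in some open subinterval of $[t_0,t_1]$, the map $f_t$ has a
periodic sink or source with rotation vector $\rho$ whose basin is a
homotopically unbounded periodic disk.
\end{theoremA}

\begin{theoremAp}
If $S$ has genus greater than one and $r\geq 2$, the same holds for
$C^r$-generic families in $\FM_0^r(S)$, with homological rotation sets and
$\rho\in H_1(S,\mathbb Q)$.
\end{theoremAp}

An \emph{attractor} of a homeomorphism $h$ is a compact set
$\bigcap_{n\geq0}h^n(U)$, where $U$ is open and $h(\overline U)\subset U$. Its
\emph{basin} is $\bigcup_{n\geq 0}h^{-n}(U)$. A \emph{repeller} is an attractor
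of $h^{-1}$. A periodic open disk is \emph{maximal} if no larger periodic open
disk contains it. The second result concerns a single generic map.

\begin{theoremB}
Let $r\geq1$, and let $f$ be a $C^r$-generic element of $\diff_0^r(\T^2)$ whose
rotation set has nonempty interior. Let $D=f^n(D)$ be a homotopically unbounded
maximal periodic disk with rational prime ends rotation number. Then $D$ is the
basin of an attractor or of a repeller of $f^n$.
\end{theoremB}

\begin{theoremBp}
If $S$ has positive genus and $r\geq1$, the same holds for a $C^r$-generic
element of $\FM_0^r(S)$.
\end{theoremBp}

Both statements will be deduced from the next one.

\begin{theoremC}
Let $r\geq1$, and let $f$ be a $C^r$-generic element of $\diff_0^r(S)$. If $S$
is not the sphere, assume that $f$ has a saddle with a full mesh. Let $\Lambda$
be the closure of the stable manifold of any periodic saddle orbit, and let
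$D=f^n(D)$ be a component of $S\setminus\Lambda$ such that each circle of prime
ends of $D$ has rational rotation number. Then $D$ is the basin of an attractor
of $f^n$.

Moreover, there are finitely many periodic prime ends, and on each circle they
are alternately sources and accessible hyperbolic saddles. Each of these
saddles has an unstable branch in $D$, and its stable manifold consists of
accessible points of $\partial D$.
\end{theoremC}

Theorems C and 1 of \cite{AK} are the case in which the saddle defining
$\Lambda$ has a full mesh. Theorem D of \cite{AK} is the case in which the
closure of its stable manifold is contractible. We do not need to treat these
cases separately.

In \cite{AK}, all of these results rest on an extension of Pixton's connecting
theorem, obtained from the planar results of \cite{P}. For Theorem A, that
extension is transferred to a residual set of parameters. One then examines the
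possible positions of a newborn saddle and sink relative to the closure of an
unstable manifold, and excludes one position by a surgery. We work instead at
the bifurcation parameter itself. There the relevant lift is a limit of fixed
point free maps, so Brouwer's lemma forces a dense set of points to have
unbounded backward orbits. One long backward orbit in the basin is all that is
needed. This argument uses no connecting theorem, and it gives the conclusion
for \emph{every} parameter just after the bifurcation.

For Theorem C, the main task is to exclude a fixed point free region of $D$
that is attracted to the boundary. In \cite{AK} this is done by applying the
Poincar\'e--Bendixson theorem of Koropecki and Passeggi \cite{KP} repeatedly,
together with a blow-up, along a chain of saddles until the chain closes up. We
prove a connecting theorem that applies to forward orbits of open sets as well
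as to unstable branches. It shows at once that no such chain can start, so
\cite{KP} is used a single time. The same theorem determines the shape of
$\Lambda$ near a saddle, and this replaces the study of end-cuts at accessible
saddles. We do not quote Pixton's theorem or any lemma of \cite{AK}.

Several of the ideas have earlier sources. The net of Section~\ref{sec:mesh}
comes from \cite{A,AJ,AK}. Lemma~\ref{perturb} is a version of Lemma 2.4 of
\cite{P}, and Lemma~\ref{rectangle} is the usual homoclinic rectangle argument;
both have counterparts in \cite{AK}. Closing up invariant branches where they
first enter a quadrant, as in Lemma~\ref{cross}, is the method of Robinson
\cite{R} (following an idea of Newhouse), Pixton \cite{P} and Oliveira
\cite{O}. The description of fixed prime ends goes back to \cite{CL,AY}.
Lemma~\ref{limit} is a variant of a known consequence of Brouwer's lemma
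\cite{H}, and Brouwer theory was applied to rational boundary points of
rotation sets in \cite{AL}.

Section~\ref{sec:prelim} collects the quoted results and two elementary lemmas.
The connecting theorem is proved in Section~\ref{sec:connect} and applied to
prime ends in Section~\ref{sec:tech}. Section~\ref{sec:families} deals with
families, and Section~\ref{sec:proofs} completes the proofs. The proof of
Theorems A and A' is independent of Sections~\ref{sec:connect}
and~\ref{sec:tech}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and plane dynamics}

A \emph{saddle} is a hyperbolic periodic saddle. Its \emph{branches} are the
components of its stable and unstable manifolds with the saddle removed. We
write $\Orb(Z)=\bigcup_{n\in\mathbb Z}f^n(Z)$ and
$\Orb^+(Z)=\bigcup_{n\geq0}f^n(Z)$. The Kupka--Smale theorem, the
Hartman--Grobman theorem and the $\lambda$-lemma are used freely. We also need
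the following two results.

\begin{theorem}[Brouwer's lemma, see \cite{F88}]\label{brouwer}
Let $h$ be a fixed point free, orientation-preserving homeomorphism of the
plane. If an open disk $B$ is disjoint from $h(B)$, it is disjoint from
$h^n(B)$ for all $n\geq1$. In particular, every point is wandering.
\end{theorem}

A \emph{translation line} of $h$ is the image $\Gamma$ of a continuous
injection $\gamma\colon\mathbb R\to S$ with $h(\gamma(s))=\gamma(s+1)$. The set
of limit points of $\gamma(s)$ as $s\to+\infty$ is denoted $\omega(\Gamma)$.

\begin{theorem}[{\cite[Theorem A]{KP}}]\label{kp}
Let $\Gamma$ be a translation line of an orientation-preserving homeomorphism
of the sphere, and suppose that $\omega(\Gamma)$ contains no fixed point. Then
$\Gamma$ lies in a component $U$ of the complement of $\omega(\Gamma)$, the
complement of $U$ is an attractor, and no prime end of $U$ is fixed.
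\end{theorem}

Basins will be recognized by a standard criterion.

\begin{lemma}\label{basin}
Let $h$ be a homeomorphism of a surface $D$. If some compact set $C\subset D$
meets every forward orbit, then $D$ is the basin of an attractor.
\end{lemma}

\begin{proof}
Enlarge $C$ so that its interior meets every forward orbit. By compactness,
every point of $C$ returns to $C$ within a bounded time $N$. Hence
$K=\bigcup_{i=0}^Nh^i(C)$ satisfies $h(K)\subset K$. Let $C'$ be a compact
neighborhood of $K$. By compactness again, $h^m(C')\subset K$ for some $m\geq1$.
Choose open sets $U_0,\dots,U_{m-1}\subset C'$ with $K\subset U_0$ and
$\overline{U_i}\subset U_{i+1}$. Then $U=\bigcup_{i<m}h^i(U_i)$ is relatively
compact, $h(\overline U)\subset U$, and every orbit enters $U$.
\end{proof}

\subsection{Prime ends}\label{sec:pe}

Let $\Lambda\subset S$ be a compact set with finitely many components, none of
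them a point, and let $D$ be a component of $S\setminus\Lambda$. The prime ends
compactification $\hat D$ is a compact surface with interior $D$, and
homeomorphisms of $S$ that preserve $D$ extend to it; see \cite{M}.

A \emph{crosscut} is an open arc in $D$ whose two ends converge to points of
$\partial D$. Its ends also converge in $\hat D$, and distinct points of
$\partial D$ give distinct prime ends. When a crosscut $c$ cuts off an open
disk $V$ from $D$, we call the closure $\hat V$ of $V$ in $\hat D$ a
\emph{half-disk}, and $\inter\hat V$ denotes its interior in $\hat D$.

Each prime end $\pe$ has a \emph{principal point} $y\in\partial D$: there are
crosscuts $c_j\to y$, with $y\notin\overline{c_j}$, that cut off a basis of
half-disk neighborhoods of $\pe$. Given $j$, a small Jordan curve around $y$
separates $c_j$ from $c_l$ for large $l$. So does one of the arcs in which this
curve meets $D$. Therefore:
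\begin{itemize}
\item[(P)] \emph{every sufficiently small Jordan curve around $y$ contains a
crosscut that cuts off a half-disk neighborhood of $\pe$, and these
neighborhoods shrink to $\pe$ as the curves shrink to $y$.}
\end{itemize}

\subsection{Rotation sets}

For a lift $\tilde f$ of a torus map, $\rho(\tilde f)$ is the set of limits of
$(\tilde f^{n_k}(x_k)-x_k)/n_k$ with $n_k\to\infty$. In higher genus,
$\tilde f$ is the lift that commutes with the deck transformations, and the
rotation set is the analogous subset of $H_1(S,\mathbb R)$; see \cite{AJ}. In
both cases, a point with $\tilde f^q(x)=\tau x$, for a deck transformation
$\tau$, projects to a periodic point with rotation vector $[\tau]/q$.

\begin{theorem}\label{rot}
\begin{enumerate}
\item[(a)] On the torus, and for maps in $\FM_0^2(S)$ in higher genus, the
rotation set is convex, and each rational point of its interior is the rotation
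vector of a periodic orbit \cite{MZ1,F89}, \cite[Theorem 3]{AJ}.
\item[(b)] On the torus, having a rotation set with nonempty interior is a
$C^0$-open condition \cite{MZ2}. A $C^2$ diffeomorphism that satisfies it has a
saddle with a full mesh \cite{A}.
\end{enumerate}
\end{theorem}

The hypothesis in \cite{AJ} is that the curves of some filling system are
followed, in both directions, by periodic orbits. It holds in $\FM_0^2(S)$,
because a crossing of $\tilde\alpha^u$ with $\tau\tilde\alpha^s$ gives a
horseshoe containing a solution of $\tilde f^q(x)=\tau x$ for some $q$.

\subsection{The net of a full mesh}\label{sec:mesh}

\begin{lemma}\label{net}
Let $S$ have positive genus, and let $z$ have a full mesh with branches
$\alpha^s,\alpha^u$. There are compact arcs $\lambda^s\subset\alpha^s$ and
$\lambda^u\subset\alpha^u$, and $M>0$, such that $G=\lambda^s\cup\lambda^u$ has
the following properties, which persist with the same $M$ when the arcs are
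replaced by $C^1$-close arcs.
\begin{enumerate}
\item[(a)] The components of $\tilde S\setminus\pi^{-1}(G)$ have diameter at
most $M$. In particular, every non-contractible loop meets $G$.
\item[(b)] $G$ contains a non-contractible loop.
\end{enumerate}
If $z$ is contractible or $S=\T^2$, then also:
\begin{enumerate}
\item[(c)] The lifts of $\alpha^s$ and $\alpha^u$ are unbounded, and the
continuation of $z$ has a full mesh for all maps $C^1$-close to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $S$ a metric of constant curvature, with diameter $\delta$. Fix a lift
$\tilde z$, with branches $\tilde\alpha^s,\tilde\alpha^u$. Let $F$ be the finite
set of deck transformations that move $\tilde z$ by at most $3\delta$. It is
symmetric, contains the identity and generates the deck group. Choose the arcs
so that $\tilde\lambda^u$ crosses $\tau\tilde\lambda^s$ for every $\tau\in F$.
These finitely many crossings persist under perturbation, and they give (b).

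Any loop in $\tilde S$ is followed, within distance $\delta$, by a closed chain
of points $\tau_i\tilde z$ with $\tau_i^{-1}\tau_{i+1}\in F$. The arc
$\tau_{i+1}\tilde\lambda^s$ meets both $\tau_i\tilde\lambda^u$ and
$\tau_{i+1}\tilde\lambda^u$. So there is a constant $R$ such that every loop is
uniformly $R$-close to a loop in $\pi^{-1}(G)$. Apply this to the circle of
radius $R+1$ about a point $x$. The resulting loop winds around $x$ and stays
within $2R+1$ of it. This proves (a), with $M=2R+1$.

For (c), some lift $h$ of an iterate of $f$ fixes every lift of $z$ and of its
branches. A point of $\tilde\alpha^u\cap\tau\tilde\alpha^s$ tends to
$\tau\tilde z$ under $h$ while remaining in $\tilde\alpha^u$. Hence
$\tilde\alpha^u$ is unbounded, and similarly so is $\tilde\alpha^s$. For a
nearby map, the $\tau$ such that $\tilde\alpha^u$ crosses $\tau\tilde\alpha^s$
form a semigroup, by the $\lambda$-lemma for crossings \cite{A,AJ}. This
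semigroup contains $F$, so it is the whole group.
\end{proof}

We call $G$ the \emph{net}. It contains no periodic point. An unstable branch
that meets $G$ meets $\alpha^s$, since the only unstable branch meeting
$\lambda^u$ is $\alpha^u$. Likewise, a stable branch that meets $G$ meets
$\alpha^u$.

\section{A connecting theorem of Pixton type}\label{sec:connect}

The local invariant manifolds of a saddle $w$ divide a small neighborhood of
$w$ into four open \emph{quadrants}. Each is adjacent to one stable and one
unstable branch. A set $Z$ \emph{accumulates through} the quadrant $Q$ if
$w\in\overline{Z\cap Q}$.

Fix a countable basis $\cB$ of $S$ that consists of all finite unions of a
countable family of balls. Consider the statements of the following forms:
\begin{itemize}
\item[(G1)] the orbit of a given unstable branch meets a given stable branch
transversely;
\item[(G2)] the orbit of a given branch meets a given element of $\cB$;
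\item[(G3)] the orbit of a given branch meets a given quadrant at distance less
than $1/m$ from its saddle, for a given large $m$.
\end{itemize}
The maps whose periodic points of period at most $n$ are hyperbolic form a
countable union of open sets, on each of which these points vary continuously,
together with their branches and quadrants. On each such set, (G1)--(G3) define
countably many open subsets. We say that $f$ is \emph{generic} if it is
Kupka--Smale and lies on the boundary of none of these subsets, for any $n$.
Generic maps form a residual set. If $f$ is generic, then \emph{any of these
statements that holds for maps arbitrarily close to $f$ holds for $f$}.

In this section and the next, $f$ is generic. We assume that $f$ has a saddle
$z$ with a full mesh and net $G$, or else that $S$ is the sphere and
$G=\emptyset$. The same assumptions then hold for $f^{-1}$.

Given a saddle $w$, call a set $A$ \emph{admissible} if either
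\begin{itemize}
\item $A$ is an unstable branch of some saddle, or
\item $A\in\cB$ is connected, $\overline A\cap\Orb(w)=\emptyset$, and
$f^n(A)\cap A\neq\emptyset$ for some $n\geq1$.
\end{itemize}
We write $\cA=\Orb^+(A)$. If $Y$ is a branch, then $\cA$ meets $Y$ exactly when
it meets $\Orb(Y)$.

\begin{theorem}\label{connect}
Let $Y$ be a stable branch at $w$, and let $A$ be admissible. If
$\overline\cA$ meets $Y$, then $\cA$ meets $Y$.
\end{theorem}

The proof combines three lemmas. Only the first involves a perturbation.

\begin{lemma}\label{perturb}
If $Y$ meets $\overline\cA$ but not $\cA$, then $\cA$ and $\Orb(Y)$ both
accumulate through one and the same quadrant adjacent to $Y$.
\end{lemma}

\begin{proof}
Take $x_k\in f(\cA)$ converging to some $y\in Y$. The \emph{past} of $x_k$ is
the sequence $f^{-1}(x_k),f^{-2}(x_k),\dots$, continued forever if $A$ is a
branch, and stopped at a point of $A$ otherwise. It is contained in $\cA$.

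Given a small $\varepsilon=1/m$, choose $j\geq1$ such that $f^j(y)$ lies on the
local part of $Y$, within $\varepsilon$ of $w$. Let $B$ be a ball about $y$, so
small that:
\begin{itemize}
\item $\overline B$ misses $\Orb^+(f(y))$ and the orbits of the saddles
involved;
\item $f^i(B)\cap B=\emptyset$ for $1\leq i\leq j$;
\item $f^j(B)$ lies within $\varepsilon$ of $w$, in the union of $Y$ and its
two adjacent quadrants.
\end{itemize}
For large $k$, choose diffeomorphisms $\phi_k$ supported in $B$, with
$\phi_k(x_k)=y$ and $\phi_k\to\mathrm{id}$ in the $C^r$ topology. Put
$f_k=\phi_k\circ f$. The forward orbit of $y$ is unchanged, so $y$ belongs to
the continuation $Y_k$ of $Y$. The backward $f_k$-orbit of $y$ follows the past
of $x_k$, up to and including its first point in $B$.

Suppose that the past of $x_k$ misses $B$ for infinitely many $k$. If
$A\in\cB$, then the $f_k$-orbit of $Y_k$ meets $A$. If $A$ is a branch, then the
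$f_k$-orbit of its continuation meets $Y_k$ at $y$, and it does so transversely
for a suitable choice of $D\phi_k(x_k)$. By (G2) or (G1), $\cA$ meets $Y$,
contrary to the hypothesis.

Hence, for large $k$, the past of $x_k$ has a first point $x_k'=f^{-i}(x_k)$ in
$B$, and $i>j$. The point $f^j(x_k')$ belongs to $\cA$ and to the $f_k$-orbit of
$Y_k$. It is not in $Y$, so it lies in a quadrant adjacent to $Y$, within
$\varepsilon$ of $w$. The same quadrant occurs for infinitely many $k$, and it
is also a quadrant for $f_k$, because $f_k=f$ near $\Orb(w)$. By (G3),
$\Orb(Y)$ meets this quadrant within $\varepsilon$ of $w$, as does $\cA$. Let
$\varepsilon\to0$. One of the two quadrants occurs infinitely often.
\end{proof}

\begin{lemma}\label{rectangle}
Let $X$ and $Y$ be the unstable and stable branches adjacent to a quadrant $Q$
at $w$, and suppose that $\Orb(X)$ meets $Y$. If $A$ is admissible and $\cA$
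accumulates through $Q$, then $\cA$ meets $Y$.
\end{lemma}

\begin{proof}
Suppose not, and fix $n\geq1$ with $f^n(A)\cap A\neq\emptyset$. By the
$\lambda$-lemma there are arbitrarily small rectangles
$\Delta\subset\overline Q$ with a corner at $w$, two sides in
$\Orb(X)\cup\{w\}$, and two sides in $\Orb(Y)\cup\{w\}$. Take $\Delta$ so small
that no forward $f^n$-orbit stays in its interior.

For large $i$, the set $f^i(A)$ misses $\partial\Delta$. For a branch this holds
because $A$ cannot belong to the orbit of $X$. For $A\in\cB$ it holds because
the backward iterates of the unstable sides tend to $\Orb(w)$, which misses
$\overline A$. Since $\cA$ accumulates through $Q$, the set $f^i(A)$ meets the
interior of $\Delta$ for some arbitrarily large $i$. The connected set
$\bigcup_{l\geq0}f^{i+ln}(A)$ is then contained in the interior of $\Delta$, a
contradiction.
\end{proof}

\begin{lemma}\label{cross}
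Let $X$ and $Y'$ be the unstable and stable branches adjacent to a quadrant $Q$
at $w$, and let $Y$ be either stable branch at $w$. If $\Orb(X)$ and $\Orb(Y)$
both accumulate through $Q$, then $\Orb(X)$ meets $Y\cup Y'$.
\end{lemma}

\begin{proof}
Suppose not. We construct two cycles with nonzero intersection number.

Let $k$ be the common period of the branches at $w$. Take coordinates at $w$ in
which $f^k(u,v)=(u/2,2v)$ and $Q=\{u,v>0\}$. Scale them so that the sets
$f^i([0,1]^2\setminus\{w\})$, $0\leq i<k$, are pairwise disjoint and miss $G$.
Put
\[
N=\{(u,v):\ 0<u\leq1,\ 0<v\leq1,\ uv\leq 1/16\}.
\]
Let $\cX_0=\bigcup_{0\leq i<k}f^i(\{0\}\times(0,1])$ and $\cX_n=f^n(\cX_0)$.
These sets increase with $n$ and exhaust $\Orb(X)$. Each consists of $k$ arcs,
one in each branch of $\Orb(X)$. Let $n$ be the first index for which $\cX_n$
meets $N$. The map $f^{-2k}$ sends $N\cap\{u\leq1/4\}$ into $N$, and $\cX_{n-k}$
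misses $N$. Therefore
\[
\cX_{n+k}\cap N\subset\{u>1/4\}.
\]
In the same way, exhaust $\Orb(Y)$ by sets $\cY_m=f^{-m}(\cY_0)$, where $\cY_0$
consists of local stable branches. If $m$ is the first index for which $\cY_m$
meets $N$, then
\[
\cY_{m+k}\cap N\subset\{v>1/4\}.
\]
Pick $(a,b)\in\cX_n\cap N$ and $(a',b')\in\cY_m\cap N$. Then $a'<1/4<a$ and
$b<1/4<b'$. The segments
\[
H=[0,a]\times\{b\},\qquad T=\{a'\}\times[0,b']
\]
cross exactly once. They lie in $N$, except for the endpoints $(0,b)\in X$ and
$(a',0)\in Y'$. Hence $T$ misses $\cX_{n+k}$, and $H$ misses $\cY_{m+k}$.

Each arc of $\cX_{n+k}$ contains exactly one initial point and one final point
of the oriented segments $f^i(H)$, $0\leq i<k$. So these segments can be
completed to a $1$-cycle $c^u$ by adding paths in $\cX_{n+k}$. Similarly, the
segments $f^i(T)$, $0\leq i<k$, can be completed to a $1$-cycle $c^s$ by adding
paths in $\cY_m\cup\bigcup_{0\leq i<k}f^i([0,1]\times\{0\})$.

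The paths added to $c^u$ miss those added to $c^s$, by our assumption. They
miss each $f^i(T)$, since $\cX_{n+k-i}$ misses $T$. The paths added to $c^s$
miss each $f^i(H)$, since $\cY_{m+i}$ misses $H$ and $b>0$. So the cycles meet
only at the $k$ crossings of $f^i(H)$ with $f^i(T)$. These all have the same
sign, because $f$ preserves orientation. Thus $c^u\cdot c^s=\pm k$, and neither
cycle is null-homologous.

On the sphere this is absurd. Otherwise both cycles meet $G$, by
Lemma~\ref{net}(a), so $\Orb(X)$ and $\Orb(Y)$ meet $G$. Then $\Orb(X)$ meets
$\alpha^s$ and $\Orb(Y)$ meets $\alpha^u$, in both cases transversely. By the
$\lambda$-lemma, $\Orb(X)$ meets $\Orb(Y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connect}]
Suppose that $\cA$ misses $Y$. By Lemma~\ref{perturb}, $\cA$ and $\Orb(Y)$
accumulate through a quadrant $Q$ adjacent to $Y$. Let $X$ be the unstable
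branch adjacent to $Q$. By Lemma~\ref{rectangle}, $\Orb(X)$ misses $Y$.

On the other hand, $\Orb(Y)$ is invariant and accumulates through $Q$, so its
closure meets $X$. Apply Lemma~\ref{perturb} to $f^{-1}$, with $Y$ as the
admissible set. It shows that $\Orb(Y)$ and $\Orb(X)$ accumulate through a
quadrant $Q'$ adjacent to $X$. Let $Y'$ be the stable branch adjacent to $Q'$.
Since $\Orb(Y)$ misses $X$, Lemma~\ref{rectangle} for $f^{-1}$ shows that
$\Orb(X)$ also misses $Y'$. This contradicts Lemma~\ref{cross}.
\end{proof}

\section{The dynamics of prime ends}\label{sec:tech}

Let $p$ be a saddle, $L=\Orb(W^s(p))$ and $\Lambda=\overline L$. The set
$\Lambda$ is invariant, contains no sink, and has finitely many components, none
of them a point. Let $D=f^n(D)$ be as in Theorem C. Choose an iterate $g$ of
$f^n$ that fixes a prime end on each circle of $\partial\hat D$, and that fixes
$z$ if the genus is positive. All periodic prime ends are then fixed by $g$, and
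$g$ has finitely many fixed points in $S$.

We begin with two consequences of Theorem~\ref{connect}.

\begin{lemma}\label{local}
Let $w\in\Lambda$ be a saddle. Then $W^s(w)\subset\Lambda$. On each side of
$W^s_{loc}(w)$, either arcs of $L$ converge to $W^s_{loc}(w)$, or $\Lambda$ has
no points near $w$.
\end{lemma}

\begin{proof}
Let $X$ be the unstable branch on the given side. If $\Lambda$ meets $X$, then
so does $L$, by Theorem~\ref{connect} for $f^{-1}$. The $\lambda$-lemma then
gives the first alternative, and also $W^s(w)\subset\Lambda$. Otherwise
$\Lambda$ misses a neighborhood of a fundamental domain of $X$. The orbit of
every point near $w$ on this side visits that neighborhood, which gives the
second alternative. If the second alternative holds on both sides, then $L$
meets $W^s_{loc}(w)$, so $W^s(w)\subset L$.
\end{proof}

\begin{lemma}\label{noper}
Let $\gamma\subset D$ be a compact arc from a point to its image under $g$. Then
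$\overline{\Orb^+(\gamma)}\cap\Lambda$ contains no periodic point.
\end{lemma}

\begin{proof}
Choose a connected $A\in\cB$ with $\gamma\subset A$ and $\overline A\subset D$.
Suppose that $w\in\overline\cA\cap\Lambda$ is periodic. Then $\overline A$
misses $\Orb(w)$, so $w$ is not a source, and hence it is a saddle. An orbit
that starts in $A$ and comes close to $w$ must first pass close to a fundamental
domain of $W^s(w)$. Thus $\overline\cA$ meets a stable branch $Y$ at $w$. By
Theorem~\ref{connect}, $\cA$ meets $Y$. But $Y\subset\Lambda$ by
Lemma~\ref{local}, and $\cA$ misses $\Lambda$.
\end{proof}

The next lemma excludes attraction to the boundary.

\begin{lemma}\label{nosink}
If a half-disk satisfies $g(\hat V)\subset\inter\hat V$, then $V$ contains a
fixed point of $g$.
\end{lemma}

\begin{proof}
Suppose not. Moving the crosscut $c$ of $V$ slightly inwards, we may assume that
its endpoints in $\Lambda$ are distinct. Join a point of $c$ to its image by an
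arc $\gamma$ whose interior lies between $c$ and $g(c)$. Then
$\Gamma=\bigcup_{i\in\mathbb Z}g^i(\gamma)$ is a translation line in $D$.

In positive genus, $g^i(\gamma)$ misses the net for large $i$. It misses
$\lambda^u$ because $g^{-i}(\lambda^u)\to z\notin\gamma$. If it met $\lambda^s$,
the fixed point $z$ would lie in $\overline V$, hence in $\Lambda$, and
Lemma~\ref{local} would give $\lambda^s\subset\Lambda$, which is absurd. By
Lemma~\ref{net}(a), the forward half of $\Gamma$ therefore has bounded lifts.

We work on the sphere $\tilde S\cup\{\infty\}$, or on $S$ itself in genus zero.
Lift $V\cup c$ to $\tilde V\cup\tilde c$. Let $\tilde g$ be the lift of $g$ that
maps $\tilde V$ into itself, and let $\tilde\Gamma$ be the lift of $\Gamma$
through $\tilde c$, which is a translation line of $\tilde g$. The set
\[
\Theta=\partial\tilde V\setminus\tilde c\ \subset\ \pi^{-1}(\Lambda)\cup\{\infty\}
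\]
contains the endpoints of $\tilde c$. It is connected, being the decreasing
intersection of the closures of the lifts of thin collars of
$\hat V\cap\partial\hat D$ in $V$.

The set $K=\omega(\tilde\Gamma)$ is a compact invariant subset of $\tilde S$,
contained in $\tilde V\cup\Theta$. By Lemma~\ref{noper}, $\pi(K)\cap\Lambda$
contains no periodic point, so $K$ contains no fixed point. Also, $K$ meets
$\Theta$. Otherwise it would be a compact invariant subset of the plane
$\bigcup_{i\geq 0}\tilde g^{-i}(\tilde V)$, on which $\tilde g$ has no fixed
point, contrary to Theorem~\ref{brouwer}.

Let $U\supset\tilde\Gamma$ be the disk given by Theorem~\ref{kp}, and let the
attractor $E\supset K$ be its complement. We claim that $\Theta\subset E$. If
not, the connected set $\Theta$ meets the open set of points of $U$ attracted to
$E$. This set does not contain the fixed point $\infty$, so it meets
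$\pi^{-1}(L)$ as well. The forward orbit of such a point accumulates only on
$\partial U\subset K$, while its projection tends to $\Orb(p)$. This gives a
periodic point in $\pi(K)\cap\Lambda$, a contradiction.

The arc $\tilde c$ meets $\tilde\Gamma$ and misses $K$, so it lies in $U$. By
the claim, it is a crosscut of $U$, and $\tilde V\cap U$ is one of its two
sides. Since $\tilde g$ maps this side into itself, it maps a closed arc of
prime ends of $U$ into itself. So it fixes a prime end of $U$, contrary to
Theorem~\ref{kp}.
\end{proof}

\begin{proposition}\label{types}
There are finitely many fixed prime ends. On each circle they are alternately of
the following two types.
\begin{itemize}
\item[(R)] $\pe$ is a source: it has a half-disk neighborhood with
$\hat V\subset\inter g(\hat V)$ and $\bigcap_{i\geq0}g^{-i}(\hat V)=\{\pe\}$.
\item[(S)] There are a saddle $w\in\Lambda$ and coordinates at $w$ in which
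$g(u,v)=(u/2,2v)$, such that $[-1,1]\times(0,1]\subset D$ and
$[-1,1]\times\{0\}\subset\Lambda$. The half-box $[-1,1]\times[0,1]$ is a
neighborhood of $\pe=(0,0)$ in $\hat D$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\pe$ be a fixed prime end. We first show that either $\pe$ is of type (S),
or
\begin{equation}\label{out}
\pe\text{ has arbitrarily small half-disk neighborhoods with }
\hat V\subset\inter g(\hat V).
\end{equation}
Call a crosscut \emph{free} if its closure is disjoint from the image of its
closure under $g$. If a free crosscut cuts off a small neighborhood $\hat V$ of
$\pe$, then one of $\hat V$ and $g(\hat V)$ lies in the interior of the other.
Since $V$ is small, it contains no fixed point, and Lemma~\ref{nosink} leaves
only $\hat V\subset\inter g(\hat V)$. So \eqref{out} holds whenever (P) provides
arbitrarily small free crosscuts.

Let $y\in\Lambda$ be a principal point of $\pe$. If $y$ is not fixed, or is a
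source, it is surrounded by arbitrarily small Jordan curves disjoint from their
images, and \eqref{out} follows. Otherwise $y$ is a saddle, with coordinates in
which $g(u,v)=\pm(u/2,2v)$. Surround it by a small Jordan curve $J$ made of two
vertical segments $\{u=\pm\varepsilon\}$, a top arc and a bottom arc. Following
Lemma~\ref{local}, take each of these arcs in $L$ if arcs of $L$ accumulate on
that side, and horizontal if that side misses $\Lambda$. The axis $\{v=0\}$ lies
in $\Lambda$. So a crosscut contained in $J$ either lies in a vertical segment,
and is free, or is the whole half of $J$ on a side that misses $\Lambda$. If the
first case occurs for arbitrarily small $J$, we obtain \eqref{out}. Otherwise
the half-boxes on one side form a basis of neighborhoods of $\pe$. As $\pe$ is
fixed, the sign is then $+$, and $\pe$ is of type (S).

Each fixed saddle gives at most two prime ends of type (S), so there are
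finitely many of these. Both (S) and \eqref{out} imply that $\pe$ is a limit of
non-fixed prime ends. Hence the fixed set is nowhere dense in $\partial\hat D$.
In each complementary interval, points move towards one endpoint. That endpoint
cannot satisfy \eqref{out}, so it is of type (S). The other endpoint is not of
type (S), so it satisfies \eqref{out}. Thus there are finitely many intervals
and finitely many fixed prime ends, and the two kinds alternate.

Finally, let $\pe$ satisfy \eqref{out}, and choose $\hat V$ containing no other
fixed point of $\hat D$. Suppose that the forward orbit of $x$ stays in
$\hat V$. By Theorem~\ref{brouwer}, applied to the plane
$\bigcup_{i\geq0}g^i(V)$, this orbit accumulates only on the arc
$\hat V\cap\partial\hat D$. The only full orbit contained in this arc is $\pe$.
So the orbit of $x$ converges to $\pe$ and enters every half-disk in
\eqref{out}. These are backward invariant, so they all contain $x$. Hence
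$x=\pe$, and $\pe$ is of type (R).
\end{proof}

\section{Generic families and limits of fixed point free maps}
\label{sec:families}

The only generic property of families that we use is the classical one.

\begin{theorem}[see \cite{Br,NPT}]\label{sn}
For $r\geq2$, in a $C^r$-generic family $(f_t)$, each map has at most one
periodic orbit whose return map has $1$ as an eigenvalue. Such an orbit, at a
parameter $t^*$, is a generically unfolded saddle-node. That is, up to inverting
the maps and reversing the parameter, the return maps are locally conjugate,
continuously in $t$, to
\[
(u,v)\mapsto\bigl(u+u^2-(t-t^*)+\text{higher order terms},\ v/2\bigr).
\]
\end{theorem}

Two features of this model matter. At $t=t^*$, the points whose backward orbits
stay near the saddle-node lie on the arc $\{v=0\}$. Also, there is a nonempty
open set, namely a small box in $\{u<0\}$, that lies in the basin of the newborn
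sink for all sufficiently small $t-t^*>0$.

\begin{lemma}\label{limit}
Let $g$ be a homeomorphism of the plane with a discrete set of fixed points.
Suppose that $g$ is a limit, uniformly on compact sets, of fixed point free,
orientation-preserving homeomorphisms. Then every bounded backward orbit of $g$
converges to a fixed point.
\end{lemma}

\begin{proof}
Suppose that a nonwandering point is not fixed. It then lies in a closed disk
$B$ with $g(B)\cap B=\emptyset$ and $g^n(\inter B)\cap\inter B\neq\emptyset$ for
some $n\geq1$. Both conditions persist for the approximating maps, contrary to
Theorem~\ref{brouwer}. So a bounded backward orbit accumulates only on finitely
many fixed points. It cannot jump between small neighborhoods of distinct fixed
points, so it converges.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorems A and A'}

\emph{The bifurcation parameter.} The vector $\rho$ is interior to a simplex
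whose vertices are rational interior points of the rotation set of $f_{t_1}$. If
$f_{t_1}$ has a saddle-node orbit, choose the vertices different from its
rotation vector. By Theorem~\ref{rot}(a), the vertices are realized by periodic
orbits, and these orbits persist for $t$ near $t_1$. By convexity, $\rho$ is
interior to the rotation set of $f_{t_2}$ for some $t_2\in(t_0,t_1)$. So, by
Theorem~\ref{rot}(a) again, there are $q\geq1$ and a deck transformation $\tau$,
with $[\tau]/q=\rho$, such that
\[
g_t=\tau^{-1}\tilde f_t^{\,q}
\]
has a fixed point for $t=t_2$. It has none for $t=t_0$.

A point of $S$ is the projection of a fixed point of $g_t$ exactly when its lifts
satisfy $\tilde f_t^{\,q}(x)=\tau'x$ with $\tau'$ conjugate to $\tau$. This is a
closed condition on the point and the parameter, and $S$ is compact. Hence there
is a first parameter $t^*\in(t_0,t_2]$ at which $g_t$ has a fixed point. Put
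$g=g_{t^*}$.

\emph{A long backward orbit.} The fixed points of $g$ project to periodic points
that cannot be continued to $t<t^*$. They therefore lie over the unique
saddle-node orbit of $f_{t^*}$, which must unfold for $t>t^*$. Inverting all the
maps if necessary, we may assume that it creates a sink $s_t$.

The fixed set of $g$ is discrete, and the points whose backward orbits converge
to a fixed point lie in a countable union of arcs. By Lemma~\ref{limit}, every
other point has an unbounded backward orbit, and these points are dense. Let
$\tilde s_t$ be the lift of the sink that is born at a chosen fixed point of
$g$; it is fixed by $g_t$. By the local model, we can choose a point $x$ with an
unbounded backward $g$-orbit that lies in the $g_t$-basin of $\tilde s_t$ for
all small $t-t^*>0$.

\emph{The basin is unbounded.} The map $f_{t^*}$ has a saddle $z$ with a full
mesh to which Lemma~\ref{net}(c) applies, either by hypothesis or by
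Theorem~\ref{rot}(b). For $t$ near $t^*$, its continuation $z_t$ has a full mesh
and a net $G_t$, with a constant $M$ independent of $t$. Choose $n$ such that
$d(g^{-n}(x),x)>M$. Then $d(g_t^{-n}(x),x)>M$ for $t$ near $t^*$.

Let $D_t$ be the basin of $s_t$ under the return map. It is a periodic open disk
with rotation vector $\rho$. For small $t-t^*>0$, both $x$ and $g_t^{-n}(x)$ lie
in the $g_t$-basin of $\tilde s_t$, which is connected and projects into $D_t$.
So $D_t$ meets $G_t$. The basin of a sink cannot meet $W^s(z_t)$, so $D_t$ meets
$W^u(z_t)$. By the $\lambda$-lemma, $D_t$ contains arcs arbitrarily close to any
given compact arc of $W^s(z_t)$. The lifts of $W^s(z_t)$ are unbounded, so $D_t$
is homotopically unbounded. This holds on an interval
$(t^*,t^*+\varepsilon)\subset[t_0,t_1]$. \qed

\subsection{Proof of Theorem C}

The description of the periodic prime ends follows from Proposition~\ref{types}.
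The assertions about the invariant manifolds of the saddles follow by iterating
the half-boxes in (S).

Fix a half-disk $\hat V$ as in (R) at each source, and a half-box at each prime
end of type (S). Let $W\subset\hat D$ be the open set of points whose forward
$g$-orbit enters the interior of a half-box. It contains every prime end except
the sources. So the complement $C_0$ in $\hat D$ of $W$ and of the sets
$\inter\hat V$ is a compact subset of $D$. Let $C_1\subset D$ be the union of
the compact parts $[-1,1]\times[1/2,1]$ of the half-boxes.

A forward $g$-orbit in $D$ eventually stays outside all the sets $\hat V$, by
(R). So it meets $C_0$ or $W$, and in the second case it goes on to meet $C_1$.
Thus $C_0\cup C_1$ meets every forward $f^n$-orbit in $D$, and
Lemma~\ref{basin} completes the proof. \qed

\subsection{Proof of Theorems B and B'}

On the torus, consider the open set of maps whose rotation set has nonempty
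interior. Those with a full mesh form an open subset, by Lemma~\ref{net}(c).
This subset is dense, by Theorem~\ref{rot}(b) and, when $r=1$, the density of
$C^2$ maps. So in both theorems we may assume that $f$ is generic in the sense
of Section~\ref{sec:connect}, and that it has a saddle $z$ to which all of
Lemma~\ref{net} applies.

The set $\Lambda=\overline{W^s(z)}$ is invariant. Indeed, $f(\alpha^u)$ has
unbounded lifts, so it meets $G$, and hence it meets $\alpha^s$. The
$\lambda$-lemma gives $W^s(f(z))\subset\Lambda$. Thus $f(\Lambda)\subset\Lambda$,
and equality holds because $z$ is periodic.

Each component of $S\setminus\Lambda$ is a disk. To see this, let $\sigma$ be a
simple loop in $S\setminus\Lambda$. For large $i$, the loop $f^i(\sigma)$ misses
$\lambda^s\subset\Lambda$, and it misses $\lambda^u$ because the backward
iterates of $\lambda^u$ tend to $\Orb(z)\subset\Lambda$. So $\sigma$ is
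contractible and bounds a disk in $S$. This disk cannot contain $W^s(z)$, whose
lifts are unbounded. Since $\Lambda$ is connected, the disk misses $\Lambda$.

Now let $D$ be a maximal periodic disk. If $D$ met both $W^s(z)$ and $W^u(z)$,
then by the $\lambda$-lemma it would contain arcs $C^1$-close to $\lambda^u$ and
to $\lambda^s$. By Lemma~\ref{net}(b), it would contain a non-contractible loop,
which is impossible. Replacing $f$ by $f^{-1}$ if necessary, we may assume that
$D$ misses $W^s(z)$. Being open, it misses $\Lambda$. The component of
$S\setminus\Lambda$ that contains $D$ is a periodic disk, so it equals $D$ by
maximality. Theorem C now shows that $D$ is a basin. \qed

\end{document}
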